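\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\N{{\mathcal N}}
\def\T{{\mathcal T}}
\def\LL{{\mathcal L}}
\def\OO{{\mathcal O}}
\def\XX{{\mathcal X}}
\def\ZZ{{\mathbb Z}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\x{{\mathbf x}}
\def\F{{\mathbf F}}
\def\hF{{\hat F}}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\dlog}{dlog}

\title{Multiaffine Laurent phenomenon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

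\begin{document}
\begin{abstract}
We show that the irreducible partial derivatives of any monic multiaffine polynomial are the cluster variables and frozen variables of a Laurent phenomenon algebra of finite type. It follows that every nestohedron is an exchange polytope. Cluster monomials form a basis, and positivity holds exactly when the polymer weights of the polynomial are nonnegative. Conversely, every Laurent phenomenon algebra with the same cluster complex and the same shape of exchange relations comes from a multiaffine polynomial.
\end{abstract}
\maketitle

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{CA1} which have finitely many seeds are classified by Dynkin diagrams \cite{CA2}, and their clusters are the vertices of generalized associahedra \cite{CFZ}. Zelevinsky \cite{Zel} noticed that the nested complex of an arbitrary building set behaves in many ways like a cluster complex, although no algebra was known to lie behind it.

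Lam and Pylyavskyy \cite{LP1} defined \emph{Laurent phenomenon algebras} (LP algebras), in which exchange binomials give way to irreducible polynomials. In \cite{LP2} they found the missing algebra for the building sets that come from directed graphs. Its variables are principal minors, and its exchange relations are instances of Dodgson condensation. Their conjectures that the cluster monomials of a graph LP algebra form a basis, that Laurent expansions are positive, and that structure constants are positive were proved in \cite{DTW}, \cite{Gl} and \cite{GP} respectively. Daisey has shown that all linear LP algebras are of finite type \cite{Da1}, and has classified the exchange polytopes of rank three \cite{Da2}.

Only a vanishing fraction of building sets come from directed graphs. The purpose of this paper is to show that the determinant can be replaced by an \emph{arbitrary} monic multiaffine polynomial. This gives an algebra for every nested complex, and doubly exponentially many finite types in each rank. We determine exactly which of these algebras are positive, and we characterize them among all LP algebras.

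\subsection{Multiaffine polynomials}\label{ss:multiaffine}
Let $R$ be a unique factorization domain, and write $R[y]=R[y_1,\ldots,y_n]$ and $\NN=\{0,1,2,\ldots\}$. For $S\subseteq[n]$ let $e_S\in\NN^n$ be the indicator vector and put $y^S=\prod_{i\in S}y_i$. We abbreviate $S\cup\{i\}$ and $S\cup\{i,j\}$ to $Si$ and $Sij$.

A polynomial $Z\in R[y]$ is \emph{multiaffine} if it has degree at most one in each variable. It is \emph{monic} if the coefficient of $y_1\cdots y_n$ is $1$. For such a polynomial define
\[
Y_S=\Bigl(\prod_{i\notin S}\frac{\partial}{\partial y_i}\Bigr)Z .
\]
This is a monic multiaffine polynomial in the variables $y_i$, $i\in S$. We have $Y_\emptyset=1$ and $Y_{[n]}=Z$. After translating the variables we may assume that $Y_{\{i\}}=y_i$, and we always do so.

A \emph{polymer} is a subset of $[n]$ with at least two elements. There are unique \emph{weights} $w_C\in R$, one for each polymer $C$, such that for all $S$
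\begin{equation}\label{eq:polymer}
Y_S=\sum_{\pi}\;\prod_{C\in\pi}(-w_C)\prod_{i\in S\setminus\bigcup\pi}y_i ,
\end{equation}
where $\pi$ runs over the sets of pairwise disjoint polymers contained in $S$ (Lemma \ref{lem:weights}). Every choice of weights occurs.

\subsection{Nested collections}
A \emph{building set} on $[n]$ is a family $\B$ of nonempty subsets which contains the singletons, and contains $I\cup J$ whenever $I,J\in\B$ intersect. The maximal members of $\B$ inside a set $S$ partition $S$, and are called its \emph{components}. Let $\T$ be the set of components of $[n]$. A collection $\N\subseteq\B$ is \emph{nested} if
\begin{itemize}
\item any two of its members are disjoint or comparable;
\item no union of two or more pairwise disjoint members belongs to $\B$.
\end{itemize}
The nested subsets of $\B\setminus\T$ form the \emph{nested complex} of $\B$. It is dual to a simple polytope of dimension $n-|\T|$, the \emph{nestohedron} \cite{FS,Pos,Zel}.

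Call a nonempty set $S\subseteq[n]$ \emph{connected} if the polymers $C\subseteq S$ with $w_C\ne0$ form a connected hypergraph on $S$. The connected sets form a building set $\B(Z)$. They are exactly the sets $S$ for which $Y_S$ is irreducible (Lemma \ref{lem:factor}).

\subsection{Multiaffine LP algebras}
Our first theorem is the following.

\begin{theorem}\label{thm:main}
Let $Z\neq y_1\cdots y_n$ be a monic multiaffine polynomial, and let $\B=\B(Z)$. Then $R[y]$ is a normalized LP algebra $\A_Z$ of finite type, with coefficient ring $R[Y_T\mid T\in\T]$, such that
\begin{itemize}
\item the cluster variables are the $Y_I$ for $I\in\B\setminus\T$;
\item the clusters are the sets $\{Y_I\mid I\in\N\setminus\T\}$, where $\N$ is a maximal nested collection;
\item the cluster complex is the nested complex of $\B$, and the exchange graph is the graph of the nestohedron of $\B$.
\end{itemize}
\end{theorem}

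We call the $Y_T$, $T\in\T$, \emph{frozen variables}. Adding them to a cluster gives an \emph{extended cluster}. A \emph{cluster monomial} is a monomial with nonnegative exponents in an extended cluster.

If $Z=\det(\mathrm{diag}(y)-a)$ for the adjacency matrix $a$ of a directed graph $\Gamma$, we recover the algebra $\A'_\Gamma$ of \cite[Corollary 1.5]{LP2}. The additional variables $X_i$ of the larger algebra $\A_\Gamma$ of \cite{LP2} play no role in this paper.

\begin{example}\label{ex:first}
Let $Z=y_1y_2y_3y_4-y_1-y_2-y_3-y_4$. The triples have weight $1$ and the other polymers have weight $0$. There are eight cluster variables, namely the $y_i$ and the $Y_{ijk}=y_iy_jy_k-1$. The twelve clusters $\{y_i,y_j,Y_{ijk}\}$ are the vertices of a truncated tetrahedron. At the cluster $\{y_1,y_2,Y_{123}\}$ the exchange relations are
\[
y_1y_3=\frac{1+Y_{123}}{y_2},\qquad y_2y_3=\frac{1+Y_{123}}{y_1},\qquad
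Y_{123}Y_{124}=1+y_1y_2(Z+y_1+y_2).
\]
This building set does not come from a directed graph, since no tournament on four vertices has all its triangles cyclic.
\end{example}

\subsection{Nestohedra as exchange polytopes}
Every building set is of the form $\B(Z)$. So the similarity observed by Zelevinsky has an algebraic explanation in all cases.

\begin{corollary}\label{cor:all}
The nested complex of every building set is the cluster complex of an LP algebra. For $n\geq4$, the finite type LP algebras of rank $n-1$ have at least
\[
2^{\binom{n}{\lfloor n/2\rfloor}-n^2}
\]
pairwise non-isomorphic cluster complexes.
\end{corollary}

Directed graphs give at most $2^{O(n^2)}$ complexes of this rank.

\subsection{Positivity}
Although \eqref{eq:polymer} is an alternating sum, the weights are the right coordinates for positivity.

\begin{theorem}\label{thm:positive}
Let $Z$ be a monic multiaffine polynomial.
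\begin{enumerate}
\item The cluster monomials form an $R$-basis of $R[y]$.
\item The structure constants of this basis, and the coefficients of the Laurent expansion of any $Y_S$ in any extended cluster, are polynomials in the weights with nonnegative integer coefficients.
\item For $R=\RR$ the following are equivalent:
\begin{enumerate}
\item all the weights $w_C$ are nonnegative;
\item every $Y_S$ has nonnegative coefficients in every extended cluster;
\item all the structure constants are nonnegative.
\end{enumerate}
In this case a polynomial has nonnegative coefficients in every extended cluster if and only if it is a nonnegative combination of cluster monomials.
\end{enumerate}
\end{theorem}

The positive case includes matching polynomials of hypergraphs, Wick products of random variables with nonnegative cumulants, and ferromagnetic Ising models; see Section \ref{sec:examples}.

Parts (1) and (2) are the statements of \cite[Conjectures 7.1 and 7.3]{LP2} for all multiaffine polynomials. The proofs for graphs \cite{Gl,GP} use paths and acyclic functions, which have no counterpart here. As in those papers, we deduce Laurent positivity from a positive straightening of products $Y_IY_J$. We obtain this straightening from Laurent positivity in one variable fewer, so that the two statements prove each other by induction. For graphs, a passage from Laurent positivity to the structure constants was also found by Tang; see the introduction of \cite{GP}.

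The straightening law can then be made explicit. For $m\in\NN^n$ put
\begin{equation}\label{eq:theta}
\theta_m=\prod_{t\geq1}Y_{\{i\,\mid\, m_i\geq t\}} .
\end{equation}
These are the cluster monomials (Lemma \ref{lem:basis}). A \emph{heap} \cite{CF,Vi} is a word in polymers, up to interchanging adjacent disjoint letters. Its letters are called \emph{pieces}. A piece is \emph{minimal} if it can be moved to the beginning, and \emph{maximal} if it can be moved to the end. For a heap $H=C_1\cdots C_k$ let $w^H=\prod_s w_{C_s}$ and $\cont(H)=\sum_s e_{C_s}$.

\begin{theorem}\label{thm:pair}
For any $I,J\subseteq[n]$ we have
\[
Y_IY_J=\sum_H w^H\,\theta_{e_I+e_J-\cont(H)} .
\]
The sum is over the heaps $H$ with $\cont(H)\leq e_I+e_J$ which have no maximal piece contained in $I$ and no minimal piece contained in $J$.
\end{theorem}

For determinants this rule is due to Glew and Pylyavskyy \cite{GP}, who proved it by cycle popping. We derive the general case from a constant term formula.

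\subsection{Classification}
Two converses to Theorem \ref{thm:main} hold. The first says that the polynomial $Z$ alone forces the whole structure.

\begin{theorem}\label{thm:unique}
Let $K$ be a field, let $n\geq2$, and let $Z\in K[y]$ be irreducible and multiaffine. Then $K[y]$ can be made an LP algebra with coefficient ring $K[Z]$ if and only if the monomial $y_1\cdots y_n$ occurs in $Z$. In that case, with $Z$ scaled to be monic, the seeds of any such LP algebra are those of $\A_Z$, up to scalars.
\end{theorem}

The second makes no assumption on the underlying ring. For a non-maximal member $I$ of a maximal nested collection, let $I^+$ be the smallest member which properly contains it. We identify cluster variables that differ by a unit of the coefficient ring.

\begin{theorem}\label{thm:universal}
Let $\B$ be a building set on $[n]$ with $n\geq2$ and $[n]\in\B$. Let $\A$ be an LP algebra with coefficient ring $P$ and cluster variables $x_I$, $I\in\B\setminus\{[n]\}$, whose cluster complex is the nested complex of $\B$. Suppose that in every seed the exchange Laurent polynomial $\hF_I$ of each variable $x_I$
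\begin{enumerate}
\item[(T1)] involves only variables $x_J$ with $J\subseteq I^+$, and
\item[(T2)] is a polynomial of degree one in $x_{I^+}$ if $I^+\neq[n]$.
\end{enumerate}
Put $K=\Frac(P)$. Then there are a monic multiaffine $Z\in K[y]$, whose weights vanish outside $\B$, and an isomorphism $K[y]/(Z)\to\A\otimes_PK$ which sends $Y_I$ to a nonzero scalar multiple of $x_I$ for each $I\in\B\setminus\{[n]\}$.
\end{theorem}

The algebras $\A_Z$ with $Z$ irreducible satisfy (T1) and (T2), by \eqref{eq:exchange} below. Thus the weights $w_C$, $C\in\B$, are universal coefficients for this type. For the permutohedron, where $\B$ consists of all nonempty sets, it suffices to prescribe the degrees on the hexagonal faces.

\begin{corollary}\label{cor:perm}
Let the cluster complex of an LP algebra be dual to the permutohedron, so that its clusters $(x_1,\ldots,x_{n-1})$ are indexed by the maximal chains $S_1\subset\cdots\subset S_{n-1}$ of nonempty proper subsets of $[n]$. Suppose that in every seed, for $1\leq k\leq n-2$, the exchange polynomial $F_k$ has degree one in $x_{k+1}$ and $F_{k+1}$ has degree two in $x_k$. Then the conclusion of Theorem \ref{thm:universal} holds.
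\end{corollary}

The two degrees on a hexagon are always $1$ and $2$ \cite[Section 6]{LP1}. The hypothesis only says which is which, as the arrow in a Dynkin diagram does.

\section{Background on Laurent phenomenon algebras}

\subsection{Seeds}
We follow \cite{LP1}. Let $P$ be a unique factorization domain, the \emph{coefficient ring}. A \emph{seed} $(\x,\F)$ consists of a \emph{cluster} $\x=\{x_1,\ldots,x_r\}$ of elements of an ambient field, algebraically independent over $P$, and of \emph{exchange polynomials} $F_1,\ldots,F_r\in P[\x]$. Each $F_i$ is irreducible, is divisible by no $x_j$, and does not involve $x_i$. Write $\LL(\x)=P[x_1^{\pm1},\ldots,x_r^{\pm1}]$.

The \emph{exchange Laurent polynomial} is $\hF_i=F_i\prod_{j\neq i}x_j^{-a_j}$. The exponents $a_j\in\NN$ are determined by the condition that, for each $j\neq i$, the substitution $x_j\leftarrow F_j/\xi$ turns $\hF_i$ into a Laurent polynomial in $\xi$ and the $x_k$, $k\neq j$, which is not divisible by $F_j$.

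\emph{Mutation} at $i$ replaces $x_i$ by $x_i'=\hF_i/x_i$ and keeps $F_i$. If $j\neq i$ and $F_j$ does not involve $x_i$, then $F_j'=F_j$. Otherwise put $Q=\hF_i|_{x_j\leftarrow0}$ and $G=F_j|_{x_i\leftarrow Q/x_i'}$. One removes from $G$ all occurrences of the prime factors of $Q$, and multiplies by a Laurent monomial to get a polynomial $F_j'$ divisible by no variable. In both cases $F'_j$ is defined only up to a unit of $P$.

\subsection{LP algebras}
An \emph{LP algebra} is a connected family of seeds containing a mutation of each seed in each direction, together with the $P$-algebra $\A$ generated by all the cluster variables. It is \emph{normalized} if no two of its seeds differ only by units of $P$, and then it is of \emph{finite type} if the family is finite. The Laurent phenomenon \cite[Theorem 5.1]{LP1} states that $\A\subseteq\LL(\x)$ for every cluster $\x$.

\subsection{Recognizing mutations}
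The next statement spares us from computing any mutation of exchange polynomials.

\begin{proposition}\label{prop:recognize}
Let $P\subseteq\OO$ be unique factorization domains. Let $\XX$ be a family of $r$-element subsets of $\OO$ such that for each $\x\in\XX$:
\begin{enumerate}
\item the elements of $\x$ are pairwise non-associate primes of $\OO$, they are algebraically independent over $P$, and $\OO\subseteq\LL(\x)$;
\item for each $i$, exactly one other member $\mu_i(\x)$ of $\XX$ contains $\x\setminus\{x_i\}$; its new element $x_i'$ is not associate to $x_i$, and $x_ix_i'\in P[x_j^{\pm1}\mid j\neq i]$.
\end{enumerate}
Write $x_ix_i'=F_i/M_i$, where $M_i$ is a Laurent monomial with coefficient one and $F_i\in P[\x]$ is divisible by no variable. Then $(\x,\F)$ is a seed, $\hF_i=x_ix_i'$, and the seed of $\mu_i(\x)$ is a mutation of the seed of $\x$ at $i$.
\end{proposition}

A closely related criterion appears in \cite{BC}, and cluster variables are always prime in the upper LP algebra \cite{Da1}. We prove Proposition \ref{prop:recognize} in Section \ref{sec:proof}.

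\section{Nested complexes}\label{sec:nested}

\subsection{Maximal nested collections}
Fix a building set $\B$. We use two standard facts \cite[Section 7]{Pos}, \cite{Zel}. First, a maximal nested collection $\N$ contains $\T$ and has $n$ members. Each $I\in\N$ has exactly one element, its \emph{root}, which lies in no smaller member. Second, since the nestohedron is a simple polytope, for each $I\in\N\setminus\T$ exactly one other maximal nested collection contains $\N\setminus\{I\}$. We call it the \emph{flip} of $\N$ at $I$. Flips are the edges of the nestohedron, so they connect all the maximal nested collections.

Let $\sigma=(\sigma_1,\ldots,\sigma_n)$ be an ordering of $[n]$. Put $S_k=\{\sigma_1,\ldots,\sigma_k\}$, let $I_k$ be the component of $S_k$ containing $\sigma_k$, and let $\N(\sigma)=\{I_1,\ldots,I_n\}$. Every component of $S_k$ belongs to $\N(\sigma)$, because it equals $I_l$ where $\sigma_l$ is its last element. These orderings correspond to the activation sequences of \cite{LP2}. We call $\sigma$ a \emph{linear extension} of $\N$ if the root of $I$ precedes the root of $J$ whenever $I\subsetneq J$ in $\N$.

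\begin{lemma}\label{lem:order}
Each $\N(\sigma)$ is a maximal nested collection, in which $I_k$ has root $\sigma_k$. If $\sigma$ is a linear extension of a maximal nested collection $\N$, then $\N(\sigma)=\N$.
\end{lemma}

\begin{proof}
A member of $\B$ which lies in $S_l$ and meets $I_l$ is contained in $I_l$. This gives both conditions for $\N(\sigma)$ to be nested. It has $n$ members, so it is maximal, and $\sigma_k$ lies in no member smaller than $I_k$.

If $\sigma$ is a linear extension of $\N$, then $S_k$ is the union of the members of $\N$ whose roots lie in $S_k$. The maximal ones among them are the components of $S_k$, since $\N$ is nested. The member with root $\sigma_k$ is one of the maximal ones, so it is $I_k$.
\end{proof}

\subsection{Flips}
For $i\notin S$, write $S\oplus i$ for the component of $Si$ containing $i$, and $S\ominus i$ for the rest of $Si$. The set $S\ominus i$ is a union of components of $S$.

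\begin{lemma}\label{lem:flip}
Let $i,j\notin S$ be distinct and suppose $Sij\in\B$. Let $\sigma$ list first the elements of $S$, then $i$, then $j$, and then the rest. Then $I=S\oplus i$ belongs to $\N(\sigma)$, we have $I^+=Sij$, and the flip at $I$ replaces $I$ by $S\oplus j$. Every flip is of this form.
\end{lemma}

\begin{proof}
The sets $S\oplus i\subsetneq Sij$ are consecutive terms of the sequence $I_1,\ldots,I_n$, so $I^+=Sij$. Interchanging $i$ and $j$ in $\sigma$ replaces these terms by $S\oplus j$ and $Sij$, and changes no other term. Conversely, given $I\in\N\setminus\T$, let $i$ and $j$ be the roots of $I$ and $I^+$, and put $S=I^+\setminus\{i,j\}$. Then $\N$ has a linear extension of the stated form.
\end{proof}

\section{Polymer weights}

\subsection{Weights and components}

\begin{lemma}\label{lem:weights}
Formula \eqref{eq:polymer} is a bijection between systems of weights and monic multiaffine polynomials with $Y_{\{i\}}=y_i$ for all $i$. For $i\notin S$ we have
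\begin{equation}\label{eq:rec}
y_iY_S=Y_{Si}+\sum_{C\colon i\in C\subseteq Si}w_C\,Y_{S\setminus C}.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_U$ be the coefficient of $y^{[n]\setminus U}$ in $Z$. Then $Y_S=\sum_{U\subseteq S}c_Uy^{S\setminus U}$, with $c_\emptyset=1$ and $c_{\{i\}}=0$. Formula \eqref{eq:polymer} says that $c_U$ is the sum of $\prod_{C\in\pi}(-w_C)$ over the partitions $\pi$ of $U$ into polymers. For $|U|\geq2$ this sum is $-w_U$ plus a polynomial in the weights of smaller polymers, which proves the first claim. To get \eqref{eq:rec}, sort the terms of $Y_{Si}$ by the polymer containing $i$, if there is one.
\end{proof}

\begin{lemma}\label{lem:factor}
We have $Y_S=\prod_IY_I$, where $I$ runs over the components of $S$ with respect to $\B(Z)$. The polynomials $Y_I$, $I\in\B(Z)$, are pairwise non-associate primes of $R[y]$.
\end{lemma}

\begin{proof}
A polymer $C\subseteq S$ of nonzero weight lies in a single component, so \eqref{eq:polymer} factors. Now let $I$ be connected and suppose $Y_I=fg$. Each variable of $Y_I$ occurs in exactly one factor. Let $S$ index the variables of $f$. Comparing coefficients of $y^I$, we may rescale $f$ and $g$ by units to make both monic. Differentiating gives $f=Y_S$ and $g=Y_{I\setminus S}$, and more generally $Y_U=Y_{U\cap S}Y_{U\setminus S}$ for all $U\subseteq I$. These $Y_U$ are therefore unchanged if we give weight zero to all polymers in $I$ meeting both $S$ and $I\setminus S$. By uniqueness those weights are zero already. Hence $S=\emptyset$ or $S=I$, and one factor is a unit. Finally, different $Y_I$ involve different sets of variables.
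\end{proof}

\subsection{Exchange relations}
The following familiar property of multiaffine polynomials takes the place of Dodgson condensation.

\begin{lemma}\label{lem:rayleigh}
For distinct $i,j\notin S$, the polynomial $\Delta_S^{ij}=Y_{Si}Y_{Sj}-Y_{Sij}Y_S$ involves only the variables $y_k$ with $k\in S$.
\end{lemma}

\begin{proof}
Write $Y_{Sij}=Y_Sy_iy_j+ay_i+by_j+c$, where $a,b,c$ involve only these variables. Then $Y_{Si}=Y_Sy_i+b$ and $Y_{Sj}=Y_Sy_j+a$, so $\Delta_S^{ij}=ab-cY_S$.
\end{proof}

\section{Multiaffine LP algebras}

\subsection{The Laurent property}
Let $\N=\N(\sigma)$ be a maximal nested collection of $\B(Z)$. For $i=\sigma_k$ define
\begin{equation}\label{eq:u}
u_i=u_i^\sigma=\frac{Y_{S_k}}{Y_{S_{k-1}}}=\frac{Y_{I_k}}{Y_{I_k\setminus\{i\}}}.
\end{equation}
The two quotients agree by Lemma \ref{lem:factor}, and the second shows that $u_i$ depends only on $\N$. The components of $I_k\setminus\{i\}$ are smaller members of $\N$, so by induction $Y_I=\prod_{i\in I}u_i$ for all $I\in\N$. Hence the Laurent monomials in $u_1,\ldots,u_n$ are the same as the Laurent monomials in the $Y_I$, $I\in\N$.

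\begin{lemma}\label{lem:laurent}
For $I\in\N$ we have
\[
R[y_i\mid i\in I]\subseteq R[Y_J^{\pm1}\mid J\in\N,\ J\subsetneq I][Y_I].
\]
The polynomials $Y_I$, $I\in\N$, are algebraically independent over $R$.
\end{lemma}

\begin{proof}
Let $i$ be the root of $I$ and put $S=I\setminus\{i\}$. The components of $S$ are smaller members of $\N$. By induction, the ring on the right contains the $y_k$ with $k\in S$. It also contains $Y_S^{-1}$, so by \eqref{eq:rec} it contains $y_i$. It follows that the $n$ polynomials $Y_I$ generate the field of rational functions in $y_1,\ldots,y_n$, and so they are independent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We apply Proposition \ref{prop:recognize} to $\OO=R[y]$, the polynomial ring $P=R[Y_T\mid T\in\T]$, and the sets $\{Y_I\mid I\in\N\setminus\T\}$. Condition (1) holds by Lemmas \ref{lem:factor} and \ref{lem:laurent}. For condition (2), write a flip as in Lemma \ref{lem:flip}. Then
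\begin{equation}\label{eq:exchange}
Y_{S\oplus i}\,Y_{S\oplus j}=\frac{Y_{Sij}Y_S+\Delta_S^{ij}}{Y_{S\ominus i}\,Y_{S\ominus j}} .
\end{equation}
The components of $S$ belong to $\N$. So $Y_S$ and the denominator are monomials in the $Y_J$ with $J\in\N$ and $J\subseteq S$. By Lemmas \ref{lem:rayleigh} and \ref{lem:laurent}, $\Delta_S^{ij}$ is a Laurent polynomial in the same variables, and none of them is frozen. Since $Sij\in\N$, the right side of \eqref{eq:exchange} is a Laurent polynomial over $P$ in the cluster variables other than $Y_{S\oplus i}$. This is condition (2).

We obtain a connected family of seeds whose mutations are the flips. It is normalized because the $Y_I$ are pairwise non-associate. Each $y_i$ is a cluster variable or a frozen variable, so the algebra generated is $R[y]$. \qed

\subsection{Proof of Corollary \ref{cor:all}}
Given $\B$, give weight $1$ to the polymers in $\B$ and weight $0$ to the others. A connected union of members of $\B$ lies in $\B$, so $\B(Z)=\B$. (If $\B$ consists of singletons, we get the trivial algebra of rank zero.)

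Let $\Sigma$ be a simplicial complex with vertex set $[n]$, other than the full simplex. The singletons and the non-faces of $\Sigma$ form a building set containing $[n]$. The subcomplex of its nested complex induced on the singletons is $\Sigma$. A nested complex has at most $2^n$ vertices, and hence at most $2^{n^2}$ ordered $n$-tuples of vertices. So each isomorphism type arises from at most $2^{n^2}$ complexes $\Sigma$. Now let $\Sigma$ consist of all the sets of size less than $\lfloor n/2\rfloor$ and an arbitrary family of sets of size $\lfloor n/2\rfloor$. \qed

\subsection{Cluster monomials}
We say that $\sigma$ \emph{sorts} $m\in\NN^n$ if $m_{\sigma_1}\geq\cdots\geq m_{\sigma_n}$. For determinants, the next lemma is in \cite{DTW,GP}.

\begin{lemma}\label{lem:basis}
If $\sigma$ sorts $m$, then $\theta_m=u^m$, where $u=u^\sigma$. The $\theta_m$ are exactly the cluster monomials. Each $\theta_m$ is $y^m$ plus a linear combination of proper divisors of $y^m$, so the $\theta_m$ form an $R$-basis of $R[y]$.
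\end{lemma}

\begin{proof}
If $\sigma$ sorts $m$, then every factor in \eqref{eq:theta} is some $Y_{S_k}=\prod_{i\in S_k}u_i$. Thus $\theta_m=u^m$, and it is a cluster monomial by Lemma \ref{lem:factor}. Conversely, a cluster monomial $\prod_{I\in\N}Y_I^{a_I}$ equals $u^m$ for $m=\sum a_Ie_I$. If $I\subsetneq J$ in $\N$, then $m$ is at least as large at the root of $I$ as at the root of $J$. So some linear extension of $\N$ sorts $m$, and $u^m=\theta_m$. The last statement holds because each $Y_S$ is monic.
\end{proof}

\section{Positivity}

\subsection{The induction}
In the next proposition the weights are indeterminates and $R=\ZZ[w]$.

\begin{proposition}\label{prop:induction}
For every ordering $\sigma$, with $u=u^\sigma$, the following hold.
\begin{enumerate}
\item Every $Y_T$ is a Laurent polynomial in $u$ with coefficients in $\NN[w]$.
\item If $\sigma$ sorts $m$, then for every $f\in R[y]$ the coefficient of the basis element $\theta_m$ in $f$ equals the coefficient of $u^m$ in the Laurent expansion of $f$.
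\item Every product of polynomials $Y_T$ is an $\NN[w]$-linear combination of the $\theta_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$ for all three statements together. For $n=1$ there is nothing to prove.

(1) We may assume that $\sigma=(1,\ldots,n)$. Put $S=[n-1]$, and call an element \emph{positive} if it lies in $\NN[w][u_1^{\pm1},\ldots,u_n^{\pm1}]$. For $T\subseteq S$ the polynomial $Y_T$ is positive by induction. It remains to treat $Y_{Tn}$. Expanding $y_nY_SY_T$ by \eqref{eq:rec} in two ways gives
\begin{equation}\label{eq:key}
\begin{split}
Y_SY_{Tn}=Y_{[n]}Y_T&+\sum_{C\colon n\in C\not\subseteq Tn}w_C\,Y_TY_{S\setminus C}\\
&+\sum_{C\colon n\in C\subseteq Tn}w_C\,\bigl(Y_TY_{S\setminus C}-Y_SY_{T\setminus C}\bigr).
\end{split}
\end{equation}
Both $Y_S$ and $Y_{[n]}$ are monomials in $u$. So it suffices to show that each difference in the last sum is positive.

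Let $n\in C\subseteq Tn$. Then $e_T+e_{S\setminus C}=e_S+e_{T\setminus C}$; call this vector $p$. We have $Y_SY_{T\setminus C}=\theta_p$. The product $Y_TY_{S\setminus C}$ is also $y^p$ plus a combination of proper divisors of $y^p$, so it contains the basis element $\theta_p$ with coefficient $1$. By (3) for the set $S$, the difference is an $\NN[w]$-combination of cluster monomials in $y_1,\ldots,y_{n-1}$. These are positive by (1) for the set $S$.

(2) Since $\theta_m=u^m$, we have to show that $u^m$ does not occur in the Laurent expansion of $\theta_p$ when $p\neq m$. Suppose that it occurs. By (1) its coefficient is a nonzero element of $\NN[w]$. Set all the weights equal to $1$, so that this coefficient becomes at least $1$.

For any ordering $\tau$, let $\Omega_\tau\subseteq\RR^n$ be the set where $Y_U>0$ for all initial segments $U$ of $\tau$. By \eqref{eq:rec} we can solve successively for $y_{\tau_1},\ldots,y_{\tau_n}$ in terms of $u^\tau$. Hence $u^\tau$ maps $\Omega_\tau$ bijectively onto $\RR_{>0}^n$. By (1), every $Y_T$ takes positive values on $\Omega_\tau$. Therefore
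\[
\Omega_\tau=\Omega:=\{y\in\RR^n\mid Y_T(y)>0\text{ for all }T\}
\]
does not depend on $\tau$. The expansion in $u^\sigma$ shows that $\theta_p\geq\theta_m>0$ on $\Omega$. Now let $\tau$ sort $p$. Then $\theta_m/\theta_p$ is a Laurent polynomial in $u^\tau$ with nonnegative coefficients, and it is bounded on $\RR_{>0}^n$. It must be constant, and so $m=p$.

(3) This follows from (1) and (2).
\end{proof}

Statement (2) is a form of the proper Laurent monomial property \cite{SZ,Ce}. Cao \cite{Cao} derives that property from positivity in a general setting, using Newton polytopes.

\subsection{Proof of Theorem \ref{thm:positive}}
Part (1) is Lemma \ref{lem:basis}. After clearing denominators, the expansions in Proposition \ref{prop:induction} are identities in $\ZZ[w][y]$, so they hold for any weights in any $R$. The Laurent monomials in $u^\sigma$ are those in the extended cluster of $\N(\sigma)$. This proves part (2). It also shows that Proposition \ref{prop:induction}(2) holds over any $R$.

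In part (3), (a) implies (b) by part (2), and (b) implies (c) by Proposition \ref{prop:induction}(2). For a polymer $C$ and $i\in C$, formula \eqref{eq:rec} expands $y_iY_{C\setminus\{i\}}$ in the basis elements $Y_U=\theta_{e_U}$. The coefficient of $\theta_0=1$ is $w_C$. Hence (c) implies (a). The last assertion follows from (b) and Proposition \ref{prop:induction}(2). \qed

\subsection{A constant term formula}
Put $z_S=Y_S/y^S$. This is a polynomial in the $y_i^{-1}$ with constant term $1$. It is therefore invertible in the ring $R[[y_1^{-1},\ldots,y_n^{-1}]][y_1,\ldots,y_n]$, in which we now work.

\begin{lemma}\label{lem:ct}
The coefficient of $\theta_m$ in $f\in R[y]$ is the coefficient of $y^0$ in $f/(\theta_mz_{[n]})$.
\end{lemma}

\begin{proof}
We may assume that $\sigma=(1,\ldots,n)$ sorts $m$. By Proposition \ref{prop:induction}(2), it suffices to show that the coefficient of $y^0$ in $u^a/z_{[n]}$ is $1$ for $a=0$, and is $0$ for all other $a\in\ZZ^n$. By \eqref{eq:rec} we have $u_k=y_k-\varphi_k$, where $\varphi_k$ is a power series in $y_1^{-1},\ldots,y_{k-1}^{-1}$. Since $Z=u_1\cdots u_n$,
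\[
u^a/z_{[n]}=\prod_{k=1}^ny_k^{a_k}(1-\varphi_k/y_k)^{a_k-1}.
\]
Only the last factor involves $y_n$. It has only positive powers of $y_n$ if $a_n>0$, and only negative powers if $a_n<0$. If $a_n=0$, its coefficient of $y_n^0$ is $1$. Now repeat with $y_{n-1},\ldots,y_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pair}}
The inversion formula of Cartier and Foata \cite{CF,Vi} states that $1/z_{[n]}=\sum_Hw^Hy^{-\cont(H)}$, summed over all heaps. Call a heap \emph{admissible} if it has no maximal piece in $I$ and no minimal piece in $J$. Let $E(H)$ be the set of elements of $I\cap J$ lying in no piece of $H$. We claim that
\begin{equation}\label{eq:double}
\frac{z_Iz_J}{z_{[n]}}=\sum_{H\text{ admissible}}w^Hy^{-\cont(H)}z_{E(H)}.
\end{equation}
Indeed, by concatenation, $z_J\cdot z_{[n]}^{-1}\cdot z_I$ counts heaps with a marked set of minimal pieces in $J$ and a disjoint marked set of maximal pieces in $I$. Each mark has sign $-1$. Fix the heap and sum over the markings. A piece eligible for exactly one kind of mark contributes the factor $0$. A piece eligible for both contributes $-1$, and these are the pieces in $I\cap J$ which are disjoint from all other pieces. So the surviving heaps consist of an admissible heap $H$ and a set of disjoint polymers in $E(H)$, each with sign $-1$. This proves \eqref{eq:double}.

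Fix $m\in\NN^n$, and put $d=e_I+e_J-m$ and $M_t=\{i\mid m_i\geq t\}$. By Lemma \ref{lem:ct}, the coefficient of $\theta_m$ in $Y_IY_J$ is the coefficient of $y^{-d}$ in
\[
\frac{z_Iz_J}{z_{[n]}\prod_{t\geq1}z_{M_t}}.
\]
It vanishes unless $d\geq0$, which we now assume. Let $D$ be the set of $i$ with $m_i>0$ and $d_i>0$. Then $D\subseteq I\cap J$, and $m_i=d_i=1$ on $D$. Variables $y_i^{-1}$ with $d_i=0$ do not contribute, so we may replace $\prod_tz_{M_t}$ by $z_D$.

By \eqref{eq:double}, it remains to show the following: for $E=E(H)$ and $d'=d-\cont(H)$, the monomial $y^{-d'}$ can occur in $z_E/z_D$ only if $d'=0$. Suppose it occurs. Then $d'$ is nonnegative and supported on $D\cup E$. If $i\in D\setminus E$, then $d_i=1$ and $i$ lies in a piece of $H$, so $d'_i=0$. If $i\in E\setminus D$, then $d_i'=d_i\in\{0,2\}$, while $z_E/z_D$ has degree at most one in $y_i^{-1}$, so again $d'_i=0$. Thus $d'$ is supported on $D\cap E$. Setting $y_i^{-1}=0$ for $i\notin D\cap E$ turns $z_E/z_D$ into $1$. Hence $d'=0$. \qed

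\begin{example}
Theorem \ref{thm:pair} gives
\[
Y_{12}Y_{23}=Y_{123}\,y_2+w_{13}\,y_2^2+w_{123}\,y_2+w_{12}w_{23}.
\]
The terms come from the empty heap and the heaps $\{1,3\}$, $\{1,2,3\}$ and $\{1,2\}\{2,3\}$.
\end{example}

\section{Classification}

\subsection{Monomial valuations}
Let $s=(s_1,\ldots,s_n)$ generate the field $K(y)$ over $K$, and write $\dlog s=\bigwedge_ids_i/s_i$. A real valuation $v$ of $K(y)$, trivial on $K$, is \emph{generic for $s$} if the numbers $v(s_i)$ are linearly independent over $\QQ$. Distinct monomials in $s$ then have distinct values, and the value of a Laurent polynomial is the least value of its monomials. Any $\QQ$-independent numbers $v(s_i)$ define such a valuation.

\begin{lemma}\label{lem:valuation}
Let $s$ and $s'$ be two such generating $n$-tuples, with $\dlog s'=g\,\dlog s$. Let $v$ be generic for $s$. Then $v(g)\geq0$, and if $v(g)=0$ then $v$ is generic for $s'$.
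\end{lemma}

\begin{proof}
Write $s_j'=c_js^{a_j}(1+\varepsilon_j)$ with $c_j\in K^\times$, $a_j\in\ZZ^n$ and $v(\varepsilon_j)>0$. The derivations $s_i\,\partial/\partial s_i$ do not decrease $v$. Hence $g$ is $\det(a_1,\ldots,a_n)$ plus an element of positive value. If $v(g)=0$, then this determinant is nonzero, so the numbers $v(s_j')$ are independent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unique}}
If $y_1\cdots y_n$ occurs in $Z$, then Theorem \ref{thm:main} gives an LP structure. Conversely, suppose that $K[y]$ is an LP algebra over $K[Z]$. Let $\x$ be a cluster. By the Laurent phenomenon, $\LL(\x)$ is the localization of $K[y]$ at the elements of $\x$. In particular $\x$ has $n-1$ elements, and $s=(Z,x_1,\ldots,x_{n-1})$ generates $K(y)$. Write
\[
\dlog s=h\,\frac{dy_1\wedge\cdots\wedge dy_n}{Z}.
\]
Both $Z\dlog s$ and $dy_1\wedge\cdots\wedge dy_n$ generate the module of $n$-forms of $\LL(\x)$ over $K$. So $h$ is a unit of $\LL(\x)$, that is, a scalar times a Laurent monomial in $\x$. Mutation at $i$ only changes the sign of $\dlog s$, because $\hF_i$ does not involve $x_i$. Thus $h$ is also a unit of $\LL(\mu_i(\x))$, in which $x_i$ is associate to the prime $F_i$. It follows that $h\in K^\times$.

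Choose $v_0$ generic for $y$, with all $v_0(y_i)<0$. Lemma \ref{lem:valuation} gives $v_0(y_1\cdots y_n/Z)\geq0$. Since $Z$ is multiaffine, it must contain $y_1\cdots y_n$. Normalize $Z$ and the variables as in Section \ref{ss:multiaffine}, and choose $v_0$ in the same way for the new variables. Then $v_0(y_1\cdots y_n/Z)=0$.

For every $\sigma$, the change of variables from $y$ to $u^\sigma$ is unitriangular by \eqref{eq:rec}, and $\prod_iu^\sigma_i=Z$. So $\dlog s=h\,\dlog u^\sigma$. By Lemma \ref{lem:valuation}, the tuples $s$ and $u^\sigma$ have the same generic valuations, and $v_0$ is one of them.

Let $f=x_1\cdots x_{n-1}\in K[y]$, and let $y^m$ be its monomial of least $v_0$-value. Then $v_0(f)=v_0(\theta_m)$ by Lemma \ref{lem:basis}. Let $\sigma$ sort $m$, and put $u=u^\sigma$. Since $v_0$ is generic for $u$, the monomial $\theta_m=u^m$ occurs in the expansion of $f$ in $u$. Since $v_0$ is generic for $s$, the monomial $f$ occurs in the expansion of $\theta_m$ in $s$. Therefore $v(f)\leq v(\theta_m)\leq v(f)$ for every $v$ generic for $u$. This forces $f$ to be a scalar multiple of $u^m$.

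So every entry of $s$ is a scalar times a Laurent monomial in $u$. These entries generate $K(u)$, so their exponents form a basis of $\ZZ^n$, and $K[s^{\pm1}]=K[u^{\pm1}]$. Consider the monoid of units of this ring which lie in $K[y]$, modulo scalars. It is freely generated by the primes $Y_I$, $I\in\N(\sigma)$.

We claim that it is also freely generated by the entries of $s$. Suppose that $Z^bx^a\in K[y]$. Membership in $\LL(\x)$ gives $b\geq0$. The polynomial $F_i$ is not a scalar multiple of $Z$, because it is divisible by $x_ix_i'$ in $K[y]$ while $Z$ is irreducible. So $F_i$ and $Z$ are non-associate primes of $\LL(\mu_i(\x))$, and membership in this ring gives $a_i\geq0$. This proves the claim.

Hence, up to scalars, every cluster $\x$ is a cluster of $\A_Z$. Its mutations must be the flips, so all the clusters of $\A_Z$ occur. The exchange Laurent polynomials $x_ix_i'$ then agree up to scalars as well. \qed

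\subsection{Proof of Theorem \ref{thm:universal}}
The mutations of $\A$ are the flips, since a mutation changes exactly one variable of a cluster. Put $y_i=x_{\{i\}}$, and let $K_S$ be the field generated over $K$ by the $y_i$ with $i\in S$. For $S\subsetneq[n]$, let $x_S$ be the product of the $x_I$ over the components $I$ of $S$. Rescaling cluster variables by elements of $K^\times$ does not affect the properties (T1) and (T2) of the products of exchanged variables. By induction on $|T|$, we shall choose $w_T\in K$ and rescale $x_T$ so that
\[
x_T=Y_T(y)\quad\text{for }T\neq[n],\qquad Y_{[n]}(y)=0,
\]
where $Y_T$ is given by \eqref{eq:polymer}. For $|T|\leq1$ there is nothing to do. For $T\notin\B$ we take $w_T=0$; then both sides factor over the components of $T$.

Let $T\in\B$ with $|T|\geq2$. Let $W$ be the value of \eqref{eq:polymer} for the set $T$ with the term $-w_T$ left out. Fix $i\in T$. Take an ordering which lists $T\setminus\{i\}$ first and $i$ next. The first $|T|-1$ variables of its cluster lie in $K_{T\setminus\{i\}}$ by induction, and the next one is $x_T$ if $T\neq[n]$. So the $y_k$, $k\in T\setminus\{i\}$, are algebraically independent, and for $T\neq[n]$ the element $x_T$ is transcendental over $K_{T\setminus\{i\}}$.

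Now let $j\in T\setminus\{i\}$ and $S=T\setminus\{i,j\}$. By induction and Lemma \ref{lem:rayleigh},
\[
x_{S\oplus i}\,x_{S\oplus j}\cdot x_{S\ominus i}\,x_{S\ominus j}-W\,x_S\in K_S .
\]
The elements $x_S$, $x_{S\ominus i}$ and $x_{S\ominus j}$ are nonzero and lie in $K_S$. By Lemma \ref{lem:flip}, the product $x_{S\oplus i}x_{S\oplus j}$ is a scalar multiple of an exchange Laurent polynomial $\hF_I$ with $I^+=T$. By (T1), this involves only $x_T$ and variables $x_J$ with $J\subseteq S$, and the latter lie in $K_S$. Using (T2), we get
\[
W=\alpha_jx_T+\beta_j\quad\text{if }T\neq[n],\qquad W=\beta_j\quad\text{if }T=[n],
\]
with $\alpha_j,\beta_j\in K_{T\setminus\{i,j\}}$ and $\alpha_j\neq0$. These coefficients lie in $K_{T\setminus\{i\}}$, so by the previous paragraph they do not depend on $j$. They are thus rational functions of independent variables which involve none of these variables. So they are constants $\alpha,\beta\in K$. Take $w_T=\beta$, and for $T\neq[n]$ replace $x_T$ by $\alpha x_T$. This completes the induction.

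We obtain a surjection from the polynomial ring $K[y]$ onto $\A\otimes_PK$. The target is a domain of transcendence degree $n-1$, so the kernel is a prime ideal of height one. It contains $Z=Y_{[n]}$, so it is generated by an irreducible factor of $Z$. This factor involves all the variables, because any $n-1$ of their images are algebraically independent. As $Z$ is multiaffine, the factor is a scalar multiple of $Z$. \qed

\subsection{Proof of Corollary \ref{cor:perm}}
If $x_{k+1}$ occurred in the denominator of $\hF_k$, then $F_{k+1}$ would divide the nonzero polynomial $F_k|_{x_{k+1}\leftarrow0}$. This is impossible, since $F_{k+1}$ involves $x_k$ and $F_k$ does not. So (T2) holds.

For (T1), fix $k$. We show by induction on $l\geq k+2$ that in no seed does $\hF_k$ involve $x_l$. Define the \emph{width} of a nonzero Laurent polynomial as its largest exponent of $x_{l-1}$ minus its smallest one. Width is additive on products. In every seed $\hF_l$ has width $2$. Also $\hF_k$ has width at most $1$, by hypothesis if $l=k+2$ and by induction otherwise.

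Mutation at $l$ does not change the sets $S_{k-1}$, $S_k$ and $S_{k+1}$. So it does not change the element $\hF_k=x_kx_k'$, except by a unit. The expansions of this element in the two clusters are
\[
\sum_dc_d\,x_l^d=\sum_dc_d\hF_l^{\,d}\,(x_l')^{-d},
\]
where the $c_d$ and the $c_d\hF_l^{\,d}$ are Laurent polynomials in the remaining variables. If $c_d\neq0$ for some $d\neq0$, then the widths of $c_d$ and $c_d\hF_l^{\,d}$ differ by at least $2$. But both are at most $1$. So $\hF_k$ does not involve $x_l$, and Theorem \ref{thm:universal} applies. \qed

\section{Examples}\label{sec:examples}

\subsection{Determinants}
Let $Z=\det(\mathrm{diag}(y)-a)$, where $a$ has zero diagonal. The $Y_S$ are the principal minors, and $w_C$ is the sum of $a_{i_1i_2}a_{i_2i_3}\cdots a_{i_ki_1}$ over the cyclic orders of $C$. For the adjacency matrix of a directed graph, $\B(Z)$ consists of the strongly connected sets, as in \cite{LP2}. Determinants depend on at most $n(n-1)$ parameters, whereas there are $2^n-n-1$ independent weights.

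\subsection{Matchings and polymer gases}
Give weight $1$ to the edges of a hypergraph whose edges are polymers, and weight $0$ to all other polymers. Then the $Y_S$ are the multivariate matching polynomials of the induced subhypergraphs. By Theorem \ref{thm:positive}, each is a Laurent polynomial with nonnegative coefficients in those along any maximal chain of vertex sets.

More generally, $z_S$ is the partition function of a hard-core gas of polymers with fugacities $-w_C/y^C$. At negative fugacities these are the polynomials which govern the Lov\'asz local lemma \cite{SS}. Theorem \ref{thm:pair} gives a subtraction-free formula for the gap in the known inequality $z_Iz_J\geq z_{I\cup J}z_{I\cap J}$, valid where all the $z_S$ are positive.

\subsection{Wick products}
Let $\xi_1,\ldots,\xi_n$ be centered random variables with finite moments, and let $w_C$ be the joint cumulant of the $\xi_i$, $i\in C$. Then $Y_S(\xi)$ is the Wick product of the $\xi_i$, $i\in S$. So the Wick polynomials of any dependent family with a nonzero joint cumulant form an LP algebra. It is positive exactly when all these cumulants are nonnegative.

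\subsection{The Ising model}
Let $s_1,\ldots,s_n\in\{\pm1\}$ be spins with ferromagnetic pair interactions and no external field. Consider the expectation
\[
Z=\Bigl\langle\,\prod_{j=1}^n\bigl(y_j+\sqrt{-1}\,s_j\bigr)\Bigr\rangle .
\]
By the moment-cumulant formula, $w_C=0$ when $|C|$ is odd, and $w_C$ is $(-1)^{k-1}$ times the joint cumulant of the spins in $C$ when $|C|=2k$. Shlosman \cite{Sh} proved that these numbers are nonnegative. So the equivalent conditions of Theorem \ref{thm:positive}(3) hold for every such model.

\section{Problems}

For a directed graph, \cite{LP2} also realizes the extended nested complex, whose additional vertices are the variables $X_i$.

\begin{problem}
For which building sets is the extended nested complex the cluster complex of an LP algebra?
\end{problem}

Theorem \ref{thm:universal} and Corollary \ref{cor:perm} assume something about the exchange polynomials as well as the cluster complex.

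\begin{problem}
Classify the LP algebras whose exchange polytope is a permutohedron, with no assumption on degrees.
\end{problem}

\section{Proof of Proposition \ref{prop:recognize}}\label{sec:proof}

\subsection{}
By condition (1), $\LL(\x)$ is the localization of $\OO$ at $x_1\cdots x_r$. So a prime of $\OO$ associate to no element of $\x$ remains prime in $\LL(\x)$. This applies to $x_i'$, which is associate to $F_i$ in $\LL(\x)$. Since $F_i$ is divisible by no variable, it is irreducible in $P[\x]$. It does not involve $x_i$, by condition (2). Thus $(\x,\F)$ is a seed.

Let $j\neq i$, and let $v_j$ be the $x_j$-adic valuation of $\OO$. It vanishes on $x_i'$ and on the $x_k$ with $k\neq j$. Hence the exponent of $x_j$ in $M_i$ is $v_j(F_i)$, which is nonnegative because $F_i\in\OO$. If we put $\xi=M_jx_j'$, then the substitution $x_j\leftarrow F_j/\xi$ just rewrites an element of $\OO$ as an element of $\LL(\mu_j(\x))$. In that ring $F_j$ is associate to the prime $x_j$, which does not divide $x_ix_i'$. So $F_i/M_i=x_ix_i'$ has the properties which define $\hF_i$.

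\subsection{}
Let $F_1',\ldots,F_r'$ be the exchange polynomials of $\mu_i(\x)$. The uniqueness in condition (2) gives $\mu_i(\mu_i(\x))=\x$, so $F_i'=F_i$. Fix $j\neq i$, and put
\[
D=P[x_k^{\pm1}\mid k\neq i,j],\qquad \kappa=\Frac(\OO/x_j\OO).
\]
Reduction modulo $x_j$ defines homomorphisms $D[x_i^{\pm1}]\to\kappa$ and $D[(x_i')^{\pm1}]\to\kappa$. The kernel of the first is generated by $F_j$, because $x_j$ is associate to $F_j$ in $\LL(\mu_j(\x))=D[x_i^{\pm1}][(x_j')^{\pm1}]$. Likewise the kernel of the second is generated by $F_j'$.

Suppose that $F_j$ does not involve $x_i$. Then $F_j\in D$ lies in the second kernel, so $F_j'$ divides $F_j$ in $D[(x_i')^{\pm1}]$. Both are prime, and neither is divisible by a variable. So they agree up to a unit of $P$.

Suppose that $F_j$ involves $x_i$. Then it divides no nonzero element of $D$, so $D$ embeds in $\kappa$. In particular $F_i|_{x_j\leftarrow0}$ has nonzero image. Thus $v_j(F_i)=0$, and $x_j$ does not occur in $M_i$. So $Q=\hF_i|_{x_j\leftarrow0}$ is a nonzero element of $D$, and $x_ix_i'=Q$ in $\kappa$. It follows that $G=F_j|_{x_i\leftarrow Q/x_i'}$ lies in the second kernel, say $G=cF_j'$.

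Neither $F_j$ nor $F_j'$ divides $Q$, since $Q$ is nonzero in $\kappa$. So both remain prime when $Q$ is inverted. The substitution $x_i\leftarrow Q/x_i'$ is an isomorphism from $D[Q^{-1}][x_i^{\pm1}]$ to $D[Q^{-1}][(x_i')^{\pm1}]$. Hence $G$ is prime in the latter ring, and $c$ is a unit there. In other words, $c$ is a product of prime factors of $Q$, a Laurent monomial and a unit of $P$. These are exactly the factors which mutation removes from $G$, so the result of mutation is $F_j'$, up to a unit of $P$. \qed

\end{document}
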